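\documentclass[10pt]{article}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\mC}{\mathbb{C}}
\newcommand{\mS}{\mathbb{S}}
\newcommand{\mg}{\mathfrak{g}}
\newcommand{\mh}{\mathfrak{h}}
\newcommand{\mn}{\mathfrak{n}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\osp}{\mathfrak{osp}(m|2n)}

\begin{document}
\title{On the decomposition of spinor tensor products for the orthosymplectic superalgebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
A short proof is given of Coulembier's decomposition of the tensor product of a spinor representation of $\osp$ with a finite dimensional irreducible representation whose highest weight is a partition with long rows. The generators of the tensor product are read off from a basis of monomials. A single inequality for the quadratic Casimir operator then shows both that all expected summands occur and that the product is completely reducible. The argument treats even and odd $m$ together and applies to a larger class of highest weights.
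\end{abstract}

\section{Introduction}

The tensor product of the spinor space of $\mathfrak{so}(m)$ with a tensor representation is described by removing at most one box from each row of a Young diagram. Coulembier \cite{Co} extended this rule to the Lie superalgebra $\osp$, where the spinor space is infinite dimensional and complete reducibility can fail. His main result, Theorems 10 and 11 in \cite{Co}, concerns diagrams with at most $d=\lfloor m/2\rfloor$ rows, all of length greater than $n$. Diagrams with exactly $d-1$ rows are excluded there when $m$ is even. The one-row case is used in the theory of the super Dirac operator \cite{CDB}, and the summands are examples of the bounded highest weight modules classified in \cite{GG}.

The proof in \cite{Co} is the only one we know of. It bounds the weights of the primitive vectors by a calculation in one system of positive roots and carries this bound over to a second system. It then combines a criterion for complete reducibility with two results on Lie algebras: the theorem of Britten, Hooper and Lemire \cite{BHL} on tensor products with symplectic spinors, and the decomposition for $\mathfrak{so}(m)$, which provides the existence of the summands. The details are given for odd $m$.

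In this paper we work with the space of generators $W/\mn^-W$ of a representation $W$. We first replace the finite dimensional factor by a generalized Verma module. The generators of the tensor product are then certain monomials, and their weights are exactly the expected highest weights. One inequality, proved by partial summation, shows that no generator is lost on returning to the irreducible factor, and also that the tensor product splits. Neither of the two results on Lie algebras is needed, and no result of \cite{Co} is used. Odd reflections serve only to restate the finished theorem in the standard root system. The proof requires only that the $j$th row, if present, be longer than $n-d+j$, and it allows $d-1$ rows.

The tools have earlier sources. The choice of positive roots and the use of a contravariant form are taken from \cite{Co}, and Lemma \ref{generators} is a dual counterpart of the necessary conditions in Theorem 7 of that paper. Separating comparable weights by the Casimir operator is a classical method, see Chapters 9 and 10 of \cite{Kac}, and the centre of the enveloping algebra was applied to tensor products in \cite{Ko}. For Lie algebras and quantum groups, Mudrov \cite{Mu} proved a criterion for complete reducibility closely related to Lemma \ref{criterion}. His paper also describes the generators of a tensor product by a quotient of one factor. What we add is the comparison between the generalized Verma module and its irreducible quotient, by means of the inequality in Lemma \ref{inequality}.

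Section \ref{secroot} fixes the notation and Section \ref{secspin} recalls the spinor representations. Section \ref{seccr} contains a criterion for complete reducibility. In Section \ref{secgen} we find the generators and prove the inequality. The decomposition is obtained in Section \ref{secdec}, and Section \ref{secconcl} compares the outcome with \cite{Co}.

\section{The root system for $\osp$}
\label{secroot}

We refer to \cite{CW} for the basic structure of the complex Lie superalgebra $\mg=\osp$. Throughout, $m\ge2$, $n\ge1$ and
\[
d=\lfloor m/2\rfloor,\qquad r=d+n,\qquad M=m-2n,\qquad
e=\begin{cases}1&\mbox{if $m$ is odd,}\\ 2&\mbox{if $m$ is even.}\end{cases}
\]
The dual $\mh^\ast$ of the Cartan subalgebra has an orthogonal basis $\epsilon_1,\dots,\epsilon_d,\delta_1,\dots,\delta_n$ with $\langle\epsilon_j,\epsilon_j\rangle=1$ and $\langle\delta_i,\delta_i\rangle=-1$. We use the triangular decomposition $\mg=\mn^-\oplus\mh\oplus\mn^+$ with simple roots
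\[
\alpha_j=\epsilon_j-\epsilon_{j+1}\;\;(j<d),\quad \alpha_d=\epsilon_d-\delta_1,\quad
\alpha_{d+i}=\delta_i-\delta_{i+1}\;\;(i<n),\quad \alpha_r=e\delta_n.
\]
Root vectors for $\alpha_k$ and $-\alpha_k$ are denoted by $X_k$ and $Y_k$. We write $K_\xi$ for the irreducible module with highest weight $\xi$ and ignore parity shifts. As usual, $\xi\le\eta$ means that $\eta-\xi$ is a sum of simple roots. If $b_1,\dots,b_d$ are the $\epsilon$-coordinates of $\eta-\xi$, this implies
\begin{equation}
\label{partial}
B_j:=b_1+\dots+b_j\ge0\qquad\mbox{for}\quad 1\le j\le d,
\end{equation}
because $B_j$ is the coefficient of $\alpha_j$ in $\eta-\xi$.

For suitably normalized root vectors, the quadratic Casimir operator is $\cC=\cC_0+\sum_{\alpha>0}Y_\alpha X_\alpha$. Here $\cC_0\in\cU(\mh)$ acts on vectors of weight $\xi=\sum_jx_j\epsilon_j+\sum_iy_i\delta_i$ by
\begin{equation}
\label{casimir}
c(\xi)=\langle\xi,\xi+2\rho\rangle=\sum_{j=1}^dx_j(x_j+M-2j)-\sum_{i=1}^ny_i(y_i+2n-2i+e).
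\end{equation}

\section{Spinor representations for $\osp$}
\label{secspin}

We recall the oscillator construction, see \cite{Ni, Co, KS}. Let $\mS$ be the super exterior algebra on even generators $z_j=\theta_j$ $(1\le j\le d)$ and odd generators $z_{d+i}=t_i$ $(1\le i\le n)$. It has a basis of monomials $\theta^\gamma t^\beta$ with $\gamma_j\in\{0,1\}$ and $\beta_i\ge0$. We identify the exponents with the weights $\gamma=\sum_j\gamma_j\epsilon_j$ and $\beta=\sum_i\beta_i\delta_i$.

The operators $z_k$ and $\partial_{z_k}$, together with $(-1)^{\deg}$ if $m$ is odd, satisfy the Clifford relations of $\mC^{m|2n}$. The algebra $\mg$ acts by the super antisymmetrized products of two of them. The monomial $\theta^\gamma t^\beta$ has weight
\begin{equation}
\label{spinweights}
\omega-\gamma-\beta,\qquad\mbox{where}\quad\omega=\tfrac12(\epsilon_1+\dots+\epsilon_d)-\tfrac12(\delta_1+\dots+\delta_n).
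\end{equation}
On each monomial the simple root vectors act, up to non-zero factors, as
\begin{equation}
\label{action}
X_k=z_{k+1}\partial_{z_k},\quad Y_k=z_k\partial_{z_{k+1}}\quad(k<r),\qquad X_r=\partial_{t_n}^{\,e},\quad Y_r=t_n^e.
\end{equation}

Distinct monomials have distinct weights, so every submodule is spanned by monomials. The only monomials killed by all $X_k$ are the $t_n^s$ with $0\le s<e$. Moreover, whenever $X_k$ takes one monomial to another, $Y_k$ takes it back. Hence $\mS=K_\omega$ if $m$ is odd. If $m$ is even, $\mS$ is the direct sum of $\mS^+=K_\omega$ and $\mS^-=K_{\omega-\delta_n}$, which are spanned by the monomials of even and of odd degree.

\section{Complete reducibility}
\label{seccr}

All modules below are direct sums of finite dimensional weight spaces, and their weights are bounded above by finitely many weights. For such a module $W$ we put
\[
G(W)=W/\mn^-W.
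\]
Three properties of this space will be used.
\begin{itemize}
\item[(G1)] Weight vectors whose classes span $G(W)$ generate $W$ over $\cU(\mn^-)$. This follows by descending induction on the weight.
\item[(G2)] The operator $\cC$ acts on $G(W)_\xi$ by $c(\xi)$, since $\cC-\cC_0\in\mn^-\cU(\mg)$.
\item[(G3)] We have $G(V\otimes W)=V\otimes_{\cU(\mn^-)}W$, where $Y\in\mn^-$ acts on $f\in V$ from the right by $f\cdot Y=-(-1)^{|f||Y|}Yf$. Indeed, both sides are the quotient of $V\otimes W$ by the same relations.
\end{itemize}

\begin{lemma}
\label{criterion}
Let $W$ be the tensor product of two irreducible highest weight modules. Suppose that $c(\xi)\ne c(\eta)$ for all weights $\xi<\eta$ of $G(W)$. Then $W$ is a direct sum of modules $K_\xi$, and $K_\xi$ occurs $\dim G(W)_\xi$ times.
\end{lemma}
\begin{proof}
Let $A\subset W$ be the space of primitive vectors, that is, of vectors killed by $\mn^+$. The module $W$ is the direct sum of the generalized eigenspaces $W'$ of $\cC$. By (G2) and the assumption, distinct weights of $G(W')$ are incomparable. By (G1), every weight of $W'$ is bounded above by one of them. They are therefore maximal weights of $W'$, so the corresponding weight spaces of $W'$ lie in $A$. It follows that $W=A+\mn^-W$ and that $A$ generates $W$.

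Let $\phi$ be conjugation by an element of $O(m)\times Sp(2n)$ which interchanges opposite weight spaces of $\mC^{m|2n}$. This automorphism of $\mg$ is $-1$ on $\mh$ and interchanges $\mn^+$ and $\mn^-$. The restricted dual of $K_\xi$, twisted by $\phi$, is irreducible with the same weights as $K_\xi$, so it is isomorphic to $K_\xi$. Thus both factors of $W$, and hence $W$ itself, carry a non-degenerate bilinear form with
\[
(Zw,w')=-(-1)^{|Z||w|}(w,\phi(Z)w')\qquad\mbox{for}\quad Z\in\mg.
\]
In particular $(A,\mn^-W)=0=(\mn^-W,A)$. A vector in $A\cap\mn^-W$ is then orthogonal to $\mn^-W+A=W$, so $A\cap\mn^-W=0$.

Let $w\in A$ be a non-zero homogeneous weight vector. A proper submodule of $\cU(\mg)w$ lies in $\mn^-W$, so it has no non-zero primitive vector and must vanish. Hence $W$ is a sum, and therefore a direct sum, of modules $K_\xi$. The multiplicities follow because $G(K_\xi)$ is one dimensional of weight $\xi$.
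\end{proof}

\section{Generators and Casimir eigenvalues}
\label{secgen}

By a partition we mean a weight $\mu=\sum_{j=1}^d\mu_j\epsilon_j$ with integers $\mu_1\ge\dots\ge\mu_d\ge0$. For a partition $\mu$ we set
\[
I_\mu=\Big\{\kappa=\sum_{j=1}^d\kappa_j\epsilon_j\;\Big|\;\kappa_j\in\{0,1\}\mbox{ and }\mu-\kappa\mbox{ is a partition}\Big\}.
\]
We use the convention $\mu_{d+1}=\kappa_{d+1}=0$.

Let $P=\{k\,|\,\langle\mu,\alpha_k\rangle=0\}$. This set consists of all $k>d$ and of those $j\le d$ for which $\mu_j=\mu_{j+1}$. In the Verma module with highest weight vector $v$ of weight $\mu$, the vectors $Y_kv$ with $k\in P$ are primitive. We denote by $N_\mu$ the quotient by the submodule which they generate. As an $\mn^-$-module,
\begin{equation}
\label{N}
N_\mu\cong\cU(\mn^-)\Big/\sum_{k\in P}\cU(\mn^-)Y_k.
\end{equation}

\begin{lemma}
\label{generators}
The classes of the vectors $\theta^\kappa t_n^s\otimes v$, with $\kappa\in I_\mu$ and $0\le s<e$, form a basis of $G(\mS\otimes N_\mu)$. Their weights are $\mu+\omega-\kappa-s\delta_n$.
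\end{lemma}
\begin{proof}
By (G3) and \eqref{N}, the map $f\mapsto f\otimes v$ identifies $\mS/\sum_{k\in P}Y_k\mS$ with $G(\mS\otimes N_\mu)$. By \eqref{action}, each $Y_k\mS$ is spanned by monomials. For $k=d+i<r$ these are the multiples of $t_i$, and for $k=r$ the multiples of $t_n^e$. This leaves the monomials $\theta^\kappa t_n^s$ with $s<e$. For $j\le d$, such a monomial lies in $Y_j\mS$ if and only if $(\kappa_j,\kappa_{j+1})=(1,0)$. This happens for some $j$ with $\mu_j=\mu_{j+1}$ if and only if $\mu-\kappa$ is not a partition.
\end{proof}

Our assumption on $\mu$ will be
\begin{equation}
\label{long}
\mu_j>n-d+j\qquad\mbox{whenever}\quad\mu_j>0.
\end{equation}
It holds in particular if all non-zero parts of $\mu$ exceed $n$. It enters only through the following inequality.

\begin{lemma}
\label{inequality}
Let $\mu$ be a partition satisfying \eqref{long}, and let $b=\kappa-\gamma$ with $\kappa\in I_\mu$ and $\gamma\in\{0,1\}^d$. If $b$ is non-zero and satisfies \eqref{partial}, then $c(\mu-b)<c(\mu)$.
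\end{lemma}
\begin{proof}
Equation \eqref{casimir} gives $c(\mu)-c(\mu-b)=\sum_jb_ju_j$, where
\[
u_j=2\mu_j-b_j+M-2j=\mu_j+(\mu_j-\kappa_j)+(\gamma_j-2j)+M.
\]
The second expression shows that $u_1>\dots>u_d$. If $b_j>0$, then $b_j=\kappa_j=1$, so $\mu_j>0$ and \eqref{long} gives $u_j\ge m-2d+1>0$. With $u_j^+=\max(u_j,0)$ and $u_{d+1}^+=0$ we therefore have
\[
\sum_{j=1}^db_ju_j\;\ge\;\sum_{j=1}^db_ju_j^+\;=\;\sum_{j=1}^dB_j(u_j^+-u_{j+1}^+).
\]
No term on the right is negative. For the first $j$ with $b_j\ne0$ we have $B_j=b_j=1$ and $u_j>0$, so that term is positive.
\end{proof}

\section{Decomposition of the tensor products}
\label{secdec}

Let $\sigma(\kappa)\in\{0,1\}$ be the parity of $\kappa_1+\dots+\kappa_d$. The following theorem contains Theorem 11 of \cite{Co}, where $\omega$ is written as $\omega_d-\frac12\nu_n$ and $\omega-\delta_n$ as $\omega_d+\nu_{n-1}-\frac32\nu_n$.

\begin{theorem}
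\label{main}
Let $\mu$ be a partition satisfying \eqref{long}. For $\mathfrak{osp}(2d+1|2n)$ we have
\[
K_\omega\otimes K_\mu\cong\bigoplus_{\kappa\in I_\mu}K_{\mu+\omega-\kappa}.
\]
For $\mathfrak{osp}(2d|2n)$ we have
\begin{align*}
K_\omega\otimes K_\mu&\cong\bigoplus_{\kappa\in I_\mu}K_{\mu+\omega-\kappa-\sigma(\kappa)\delta_n},\\
K_{\omega-\delta_n}\otimes K_\mu&\cong\bigoplus_{\kappa\in I_\mu}K_{\mu+\omega-\kappa-(1-\sigma(\kappa))\delta_n}.
\end{align*}
\end{theorem}
\begin{proof}
{\it Step 1: $G(\mS\otimes K_\mu)=G(\mS\otimes N_\mu)$.} Let $R$ be the kernel of $N_\mu\to K_\mu$. The sequence
\[
G(\mS\otimes R)\to G(\mS\otimes N_\mu)\to G(\mS\otimes K_\mu)\to0
\]
is exact, so it suffices to show that the first two terms have no weight in common. By (G1), (G3) and \eqref{spinweights}, each weight of the first term has the form $\zeta+\omega-\gamma-\beta$, with $\zeta$ a weight of $G(R)$. We have $\zeta<\mu$. Since $\cC$ acts on $R$ by $c(\mu)$, property (G2) gives $c(\zeta)=c(\mu)$.

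The $\delta$-coordinates $y_i$ of $\zeta$ are non-negative. Indeed, $\mathfrak{sp}(2n)$ lies in the subalgebra generated by the $X_k,Y_k$ with $k>d$, so it kills $v$. It therefore acts locally finitely on $N_\mu=\cU(\mg)v$, and so on $R$. By $\mathfrak{sl}(2)$-theory, a weight vector of $R$ with negative $\delta_i$-coordinate lies in $Y_{2\delta_i}R\subset\mn^-R$.

Now suppose that $\zeta+\omega-\gamma-\beta$ equals one of the weights $\mu+\omega-\kappa-s\delta_n$ in Lemma \ref{generators}. Then $\zeta=\mu-b+\sum_iy_i\delta_i$ with $b=\kappa-\gamma$. Because $\zeta<\mu$, the vector $b$ satisfies \eqref{partial}, and either $b\ne0$ or some $y_i>0$. Lemma \ref{inequality} yields
\[
c(\zeta)=c(\mu-b)-\sum_{i=1}^ny_i(y_i+2n-2i+e)<c(\mu),
\]
which is a contradiction.

{\it Step 2: complete reducibility.} Let $W$ be one of the three tensor products. For even $m$, the monomial $\theta^\kappa t_n^s$ belongs to $\mS^+$ if $s=\sigma(\kappa)$ and to $\mS^-$ if $s=1-\sigma(\kappa)$. So by Step 1 and Lemma \ref{generators}, the weights of $G(W)$ are the highest weights listed in the theorem, one for each $\kappa\in I_\mu$ and each with multiplicity one.

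Let $\xi<\eta$ be two of these weights, belonging to $\kappa$ and $\gamma$ respectively. Then $b=\kappa-\gamma$ is non-zero and satisfies \eqref{partial}. The second sum in \eqref{casimir} is the same for $\xi$ and $\eta$: their $\delta$-coordinates can differ only for $e=2$ and $i=n$, and $y(y+2)$ takes the same value at $-\frac12$ and $-\frac32$. Since $\kappa_j+\gamma_j=1$ whenever $b_j\ne0$, we find
\begin{equation}
\label{difference}
c(\eta)-c(\xi)=\sum_{j=1}^db_j(2\mu_j+M-2j)=c(\mu)-c(\mu-b)+\sum_{j=1}^db_j^2.
\end{equation}
This is positive by Lemma \ref{inequality}, and the theorem follows from Lemma \ref{criterion}.
\end{proof}

Next we restate the result for the standard root system, in which the $\delta_i-\epsilon_j$ are positive in place of the $\epsilon_j-\delta_i$. The irreducible module with highest weight $\xi$ for this system is denoted by $L_\xi$.

\begin{theorem}
\label{standard}
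Let $\lambda$ be a partition with exactly $a$ non-zero parts and let $\Lambda=\lambda+a(\delta_1+\dots+\delta_n)$. For $\mathfrak{osp}(2d+1|2n)$ we have
\[
L_\omega\otimes L_\Lambda\cong\bigoplus_{\kappa\in I_\lambda}L_{\Lambda+\omega-\kappa}.
\]
For $\mathfrak{osp}(2d|2n)$ we have
\begin{align*}
L_\omega\otimes L_\Lambda&\cong\bigoplus_{\kappa\in I_\lambda}L_{\Lambda+\omega-\kappa-\sigma(\kappa)\tau_\kappa},\\
L_{\omega-\epsilon_d}\otimes L_\Lambda&\cong\bigoplus_{\kappa\in I_\lambda}L_{\Lambda+\omega-\kappa-(1-\sigma(\kappa))\tau_\kappa},
\end{align*}
where $\tau_\kappa=\epsilon_d$ if $a<d$, and $\tau_\kappa=\delta_n+\sum_{j:\,\lambda_j=\kappa_j}(\delta_n-\epsilon_j)$ if $a=d$.
\end{theorem}
\begin{proof}
The partition $\mu=\lambda+n(\epsilon_1+\dots+\epsilon_a)$ satisfies \eqref{long} and $I_\mu=I_\lambda$. So we only have to rename the modules in Theorem \ref{main}. We use the rule for odd reflections, see Chapter 1 of \cite{CW}: when an isotropic simple root $\alpha$ is replaced by $-\alpha$, the highest weight $\xi$ of an irreducible module becomes $\xi-\alpha$ if $\langle\xi,\alpha\rangle\ne0$ and is unchanged otherwise.

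The standard system is reached by reflecting in $\epsilon_j-\delta_i$ for $j=d,\dots,1$ and, for each $j$, for $i=1,\dots,n$. Step $(j,i)$ moves one unit from the current coordinate $x_j$ to $y_i$, unless $x_j+y_i=0$. Starting from $\mu+\omega-\kappa$, this sum is zero at the steps with $j>a$, and it equals
\[
(\lambda_j-\kappa_j)+(n-i+1)+(a-j)>0
\]
at the steps with $j\le a$. Hence $K_{\mu+\omega-\kappa}=L_{\Lambda+\omega-\kappa}$. As $\omega$ does not contribute to the sums, we also get $K_\mu=L_\Lambda$.

Now start from $\mu+\omega-\kappa-\delta_n$. If $a<d$, step $(d,n)$ turns $-\delta_n$ into $-\epsilon_d$ and the other steps are as before. If $a=d$, the steps with $i<n$ are as before. Let $p$ be the number of non-zero parts of $\lambda-\kappa$. The sum at step $(j,n)$ is then $0$ for $j>p$ and $(\lambda_j-\kappa_j)+(p-j)>0$ for $j\le p$. In both cases $K_{\mu+\omega-\kappa-\delta_n}=L_{\Lambda+\omega-\kappa-\tau_\kappa}$. Finally, the case $\lambda=0$ gives $K_\omega=L_\omega$ and $K_{\omega-\delta_n}=L_{\omega-\epsilon_d}$.
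\end{proof}

\begin{remark}
\label{correction}
Theorem \ref{standard} contains Theorem 10 of \cite{Co}, with one correction. For $m=2d$ and $a=d$, that theorem has $\epsilon_d$ in place of $\tau_\kappa$. This cannot hold: in the last formula, both $\kappa=0$ and $\kappa=\epsilon_d$ would give the summand $L_{\Lambda+\omega-\epsilon_d}$, whereas $\Lambda+\omega-\epsilon_d$ is the highest weight of the tensor product and has multiplicity one. Theorem 11 of \cite{Co} is not affected.
\end{remark}

The same method settles all partitions with one row. For $m\ge2$ this recovers the decompositions in Theorem 8 of \cite{Co}, written in the root system of Section \ref{secroot}, and the indecomposability in Theorem 9 of that paper.

\begin{theorem}
\label{onerow}
Let $\mu=q\epsilon_1$ for an integer $q\ge1$. The decompositions in Theorem \ref{main} hold, with $I_\mu=\{0,\epsilon_1\}$, unless $m=2d$ and $q=n-d+1$. In that case the modules $\mS^\pm\otimes K_\mu$ are reducible and indecomposable.
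\end{theorem}
\begin{proof}
We grade all modules by the $\epsilon_1$-coordinate of the weight. The subalgebra $\mathfrak{osp}(m-2|2n)$ generated by the $X_k,Y_k$ with $k\ge2$ kills $v$. So the part of $N_\mu$ of degree $q$ is $\mC v$, and the part of degree $q-1$ is a quotient of the irreducible $\mathfrak{osp}(m-2|2n)$-module $\mC^{m-2|2n}$. The latter part contains $Y_1v$, which is not in $R$ because $X_1Y_1v$ is a non-zero multiple of $v$. Thus $R$ lies in degrees at most $q-2$, and $\mS\otimes R$ in degrees at most $q-\frac32$. The weights in Lemma \ref{generators} have degree $q\pm\frac12$, so the conclusion of Step 1 holds.

For each of the tensor products $W$, the space $G(W)$ is therefore two dimensional, and $W$ is reducible. By \eqref{difference}, the values of $c$ on its two weights differ by $2q+M-2$. Lemma \ref{criterion} applies unless this vanishes, which means that $m=2d$ and $q=n-d+1$.

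In that case, suppose that $W$ is the direct sum of two non-zero submodules. By (G1) both are highest weight modules, so $\cC$ is a scalar on $W$. However, the component of $\cC(f\otimes v)$ in $\mS\otimes(K_\mu)_{\mu-\alpha_1}$ is a non-zero multiple of $X_1f\otimes Y_1v$. This is non-zero for $f=\theta_1t_n\in\mS^+$ and for $f=\theta_1\in\mS^-$, which is a contradiction.
\end{proof}

\section{Conclusion}
\label{secconcl}

The main decomposition of \cite{Co} has been obtained in both root systems, in Theorems \ref{main} and \ref{standard}. Apart from the general Lemma \ref{criterion}, the proof consists of the list of monomials in Lemma \ref{generators} and two applications of Lemma \ref{inequality}. It also covers diagrams with $d-1$ rows for even $m$, as well as the shorter rows allowed by \eqref{long}. This confirms the expectation, expressed at the end of \cite{Co}, that further highest weights give completely reducible products. We have not revisited the separate results of that paper on completely pointed modules, on $\mathfrak{osp}(1|2n)$, or on the submodules of the indecomposable products.

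Theorem \ref{onerow} shows that for even $m$ the strict inequality in \eqref{long} cannot be replaced by a weak one. It also shows that \eqref{long} is not necessary. Lemmas \ref{criterion} and \ref{generators} hold without it, so they may help to determine all partitions for which the decomposition is valid.

\end{document}
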